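\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{stat}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\title{Norm-Euclidean Imaginary Bicyclic Fields\\ without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Overview}

The central classification in Lemmermeyer's thesis \cite{Lem89} is its
theorem (6.1): exactly thirteen imaginary bicyclic biquadratic fields are
norm-Euclidean. The proof there, and its later version \cite{Lem11}, rely on
computer programs that cover a four-dimensional fundamental domain with small
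cubes. For the four fields
\[
\Q(\sqrt{-2},\sqrt5),\quad \Q(\sqrt{-7},\sqrt5),\quad
\Q(\sqrt{-3},\sqrt{17}),\quad \Q(\sqrt{-3},\sqrt{-19})
\]
I know of no earlier proof that does without a machine. This note proves the
whole theorem by hand. No case is quoted from the literature, and no class
number has to be computed.

In \S~1 we view the norm as a binary quadratic form over an imaginary
quadratic ring. Each small value of the form leads to a covering problem in
the plane, which we solve with a single ellipse. This shows that at a point
where Euclidean division fails, a certain linear form stays far from the
lattice.

In \S~2 we compare these conditions for several small values of the same form.
For twelve of the thirteen fields they are incompatible. For
$\Q(\sqrt{-3},\sqrt{-19})$ they confine the point to a neighbourhood of one
half-lattice point, where an average of four norms finishes the proof.

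In \S~3 we show that there are no other fields. Congruences leave one
candidate, $\Q(\sqrt{-2},\sqrt{-11})$, and a table of eight lines removes it.
This section stays close to the methods of \cite{Lem89,Lem11}. The remarks
after \S\S~1 and~3 say what is borrowed.

\section*{NOTATION}

\begin{tabular}{ll}
\toprule
$K(d,d')$ & the quartic field whose imaginary quadratic subfields\\
 & have discriminants $-d$ and $-d'$\\
$k$, $\cO$ & the field of discriminant $-d$ and its ring of integers\\
$N$ & the absolute norm in $K$; thus $N\alpha=|N_{K/k}\alpha|^2$\\
$\|z\|$ & the distance from $z\in\C$ to $\cO$\\
$\omega$ & $e^{2\pi i/3}$\\
\bottomrule
\end{tabular}

\section*{\S\ 0 Introduction}

A number field $K$ is \textbf{norm-Euclidean} if every coset $\xi+\cO_K$ in
$K$ contains an element whose norm has absolute value $<1$. We shall prove

\begin{stat}{0.1}
An imaginary bicyclic biquadratic field is norm-Euclidean if and only if it is
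one of
\begin{align*}
&K(3,d')\quad\text{for } d'=4,\,7,\,8,\,11,\,15,\,19,\,24,\,51,\\
&K(4,7),\quad K(4,8),\quad K(4,20),\quad K(7,35),\quad K(8,40).
\end{align*}
\end{stat}

In the notation of \cite{Lem89} these are the fields $\Q(\sqrt m,\sqrt n)$
with $m=-1$, $n=2,3,5,7$; with $m=-2$, $n=-3,5$; with $m=-3$,
$n=2,5,-7,-11,17,-19$; and with $m=-7$, $n=5$.

Besides elementary ramification theory we use two textbook facts. First, if
two quadratic fields have coprime discriminants, their rings of integers
generate the ring of integers of the compositum. Second, a field of class
number $1$ has no quadratic extension that is unramified at all places.

\section*{\S\ 1 A Criterion for the Euclidean Algorithm}

In \S\S~1 and~2 we take $d\in\{3,4,7,8\}$, so that $\cO$ is a principal ideal
domain. Let $f$ be a binary quadratic form over $\cO$ of discriminant
$\delta$. Call $(x,y)\in\C^2$ an \textbf{exceptional point} of $f$ if
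$|f(x+m,y+n)|\ge1$ for all $m,n\in\cO$.

\begin{stat}{1.1}
Let $K=k(\sqrt\delta)$, where $\delta$ generates the relative discriminant of
$K/k$. If $f$ represents a unit and has no exceptional point, then $K$ is
norm-Euclidean.
\end{stat}

\begin{proof}
After a change of basis, $f=u(x^2+bxy+b'y^2)$ with a unit $u$. A root $\theta$
of $T^2-bT+b'$ is an integer of $K$ of relative discriminant $\delta/u^2$.
Hence $\cO_K=\cO+\cO\theta$, and $N(x+y\theta)=|f(x,y)|^2$ for $x,y\in k$.
\end{proof}

Completing the square in $f$ will produce a Cassini oval $|z^2-V|<1$. We
replace it by an inscribed ellipse. Throughout, $v$ stands for $|V|$. For
$v<1$ put
\[
q(z)=\frac{|z|^2-\Re(\overline V z^2)}{1-v^2}.
\]

\begin{stat}{1.2}
The real quadratic form $q$ is positive definite, of determinant $1/(1-v^2)$.
If $q(z)<1$, then $|z^2-V|<1$.
\end{stat}

\begin{proof}
After a rotation $V=v$, and then $q(s+it)=s^2/(1+v)+t^2/(1-v)$. At the
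boundary point $z=\sqrt{1+v}\cos\varphi+i\sqrt{1-v}\sin\varphi$ we have
$z^2-v=\cos2\varphi+i\sqrt{1-v^2}\sin2\varphi$, of modulus $\le1$. Now apply
the maximum principle.
\end{proof}

\begin{stat}{1.3}
Let $v<1$ and $c>0$, and assume one of the conditions
\begin{align*}
&\text{\upshape(C--1)}&& c\,\bigl(4+d+(d-4)\Re V\bigr)<16(1-v^2);\\
&\text{\upshape(C--2)}&& d=3\quad\text{and}\quad
   c\,\bigl(4-3v^2-\Re V^3\bigr)<12(1-v^2)^2 .
\end{align*}
Then every coset of $\cO$ in $\C$ contains a $z$ with $|cz^2-V|<1$.
\end{stat}

\begin{proof}
By (1.2) it is enough to find $z$ in the coset with $c\,q(z)<1$.

Assume (C--1). The coset contains a point $s+it$ with $0\le s<1$ and
$|t|\le\sqrt d/4$. Average $q$ over $s+it$ and $s-1+it$ with the weights $1-s$
and $s$. The mixed term cancels, and the average is
\[
s(1-s)\,q(1)+t^2q(i)\le\frac{4(1-\Re V)+d(1+\Re V)}{16(1-v^2)}<\frac1c .
\]

Assume (C--2), and measure lengths and areas by $q$. The plane is tiled by
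lattice triangles with sides $\pm1,\pm\omega,\pm\omega^2$. Their area $A$
satisfies $16A^2=3/(1-v^2)$, so their circumradius $R$ is given by
\[
R^2=\frac{q(1)q(\omega)q(\omega^2)}{16A^2}
=\frac{\prod_{j=0}^2\bigl(1-\Re(\omega^jV)\bigr)}{3(1-v^2)^2}
=\frac{4-3v^2-\Re V^3}{12(1-v^2)^2}<\frac1c .
\]
Every point of a triangle lies within distance $R$ of some vertex.
\end{proof}

Here is the criterion. Its strength is that it applies to all pairs $(r,s)$
at once.

\begin{stat}{1.4}
Let $(x,y)$ be an exceptional point of $f$. Let $r,s\in\cO$ be coprime with
$a=f(r,s)\ne0$, and put $\ell=ry-sx$ and $c=|a|$. Then there is no
$\eta\equiv\ell\bmod\cO$ for which
\[
V=\frac{c\,\delta\eta^2}{4a^2}
\]
satisfies $v<1$ and one of the conditions {\upshape(C--1)}, {\upshape(C--2)}.
\end{stat}

\begin{proof}
Choose $r',s'\in\cO$ with $rs'-sr'=1$. Then $(x,y)=X(r,s)+\ell(r',s')$ for
some $X\in\C$, and we may change $X$ and $\ell$ independently modulo $\cO$.
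Replace $\ell$ by $\eta$. For a certain $b\in\cO$ the value of $f$ becomes
\[
a\Bigl(z^2-\frac{\delta\eta^2}{4a^2}\Bigr),\qquad z=X+\frac{b\eta}{2a}.
\]
Its modulus is $|cz^2-V|$. As $z$ ranges over a full coset of $\cO$, (1.3)
would make this $<1$.
\end{proof}

\begin{stat}{1.5}
Let $d=3$ in {\upshape(1.4)}. Then {\upshape(C--2)} holds whenever $c=1$ and
$v\le0.71$, or $c=2$ and $v<\frac12$, or $c=\sqrt7$ and $v\le0.29$.
Consequently
\[
|\delta|\,\|\ell\|^2>2.84\ \text{ if } c=1,\qquad
|\delta|\,\|\ell\|^2\ge4\ \text{ if } c=2,\qquad
|\delta|\,\|\ell\|^2>3.06\ \text{ if } c=\sqrt7 .
\]
\end{stat}

\begin{proof}
Since $4-3v^2-\Re V^3\le4-3v^2+v^3=(1+v)(2-v)^2$, condition (C--2) follows from
\[
c<g(v):=\frac{12(1+v)(1-v)^2}{(2-v)^2}.
\]
The logarithmic derivative of $g$ is $\frac1{1+v}-\frac2{(1-v)(2-v)}$, so $g$
decreases strictly on $[0,1)$. We have $g(0.71)>1.03$, $g(\frac12)=2$ and
$g(0.29)>2.66>\sqrt7$. Finally, $|\delta|\,\|\ell\|^2=4cv$ if $\eta$ is a
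shortest representative of $\ell$.
\end{proof}

\section*{{\sc Remarks on} \S\ 1}

Completing the square over an imaginary quadratic ring and then estimating
$|z^2-V|$ is a classical approach. I associate it with Perron's work on
complex linear forms (see \cite{Per}) and with Lakein's treatment of complex
quartic fields \cite{Lak}. I have not been able to consult the text of
\cite{Lak}, and I claim no priority for that step or for the ellipse in (1.2).
Locating exceptional points by moving them with units goes back to Barnes and
Swinnerton-Dyer \cite{BS}. What I believe to be new is the way \S~2 combines
the conditions (1.4) for several pairs $(r,s)$, including pairs at which $f$
is not a unit.

\section*{\S\ 2 The Thirteen Fields}

In each proof below, $f$ is a form as in (1.1) and $(x,y)$ is assumed to be an
exceptional point. We derive a contradiction.

\begin{stat}{2.1}
The fields $K(3,15)$, $K(4,20)$, $K(7,35)$ and $K(8,40)$ are norm-Euclidean.
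\end{stat}

\begin{proof}
These are the fields $k(\sqrt5)$ for $d=3,4,7,8$. Take $f=x^2+xy-y^2$. It
equals $\pm1$ at $(1,0)$, $(0,1)$, $(1,\pm1)$, $(2,-1)$ and $(1,2)$. Up to
sign, the corresponding linear forms $\ell$ are
\[
y,\quad x,\quad y\mp x,\quad x+2y,\quad y-2x .
\]
Let $\beta(z)\in\R/\Z$ be the class of $2\Im z/\sqrt d$, and let $|\beta(z)|$
be its distance from $0$. The map $\beta$ is additive and vanishes on $\cO$.

We claim that $|\beta(\ell)|>\frac15$ for all six forms. Otherwise some
$\eta\equiv\ell$ has $|\Re\eta|\le\frac12$ and $(\Im\eta)^2\le d/100\le0.08$.
Then $V=\frac54\eta^2$ has $v\le0.4125$ and $\Re V\le0.3125$, so
$\Re V+4v^2<1$. Hence
\[
4(1-\Re V)+d(1+\Re V)\le12+4\Re V<16(1-v^2).
\]
This is (C--1), contrary to (1.4).

Put $s=|\beta(x)|$ and $t=|\beta(y)|$. One of $|\beta(y\pm x)|$ equals
$|s-t|$, so $|s-t|>\frac15$. If $s>t$, then $s>\frac25$ and
$\frac15<t<\frac3{10}$. Both $\beta(x)$ and $\beta(2y)$ are then at distance
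$<\frac1{10}$ from $\frac12$, which gives $|\beta(x+2y)|<\frac15$, against the
claim. If $t>s$, the same argument applies to $y-2x$.
\end{proof}

\begin{stat}{2.2}
The fields $K(4,8)$ and $K(4,7)$ are norm-Euclidean.
\end{stat}

\begin{proof}
For $d=4$, condition (C--1) reads $v^2<1-c/2$, and $\|z\|^2\le\frac12$ for all
$z$. The field $K(4,8)=\Q(\zeta_8)$ has $\delta=4i$, and we take $f=x^2-iy^2$.
The pair $(1,0)$ gives $c=1$ and $v=\|y\|^2\le\frac12$, so (C--1) holds.

For $K(4,7)$ take $f=(1+i)x^2+xy+(1-i)y^2$, with $\delta=-7$ and $f(1,-1)=1$.
At $(1,0)$ and $(0,1)$ we have $c=\sqrt2$, so (1.4) forces
$7\|\ell\|^2/(4\sqrt2)>0.54$. Thus $\|x\|^2,\|y\|^2>0.41$. Modulo $\cO$, both
$x$ and $y$ therefore differ from $(1+i)/2$ by less than $0.1$ in each real
coordinate, and $\|x+y\|^2<0.08$. The pair $(1,-1)$ now gives $c=1$ and
$v<0.14$, so (C--1) holds.
\end{proof}

For the rest of this section $d=3$ and $\cO=\Z[\omega]$. Here
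$\|z\|^2\le\frac13$ for all $z$.

\begin{stat}{2.3}
The fields $K(3,d')$ with $d'=4,7,8,24,11$ are norm-Euclidean.
\end{stat}

\begin{proof}
The first four have $\delta=-4,-7,-8,8$. Take the principal form of
discriminant $\delta$ and the pair $(1,0)$. Then
$|\delta|\,\|y\|^2\le\frac83<2.84$, against (1.5). For $\delta=-11$ take
$f=2x^2+\sqrt{-3}\,xy+y^2$. The pair $(1,0)$ has $c=2$, and
$11\|y\|^2\le\frac{11}3<4$, again against (1.5).
\end{proof}

Two fields remain. Let $\Delta$ be the triangle with vertices $0$, $\omega$,
$1+\omega$; its centre is $h=i/\sqrt3$. For every $z\in\C$, one of $\pm z$ is
congruent modulo $\cO$ to a point of $\Delta$. Since
$\omega h\equiv h\bmod\cO$, the rotation of $\Delta$ by $120^\circ$ about $h$
agrees modulo $\cO$ with multiplication by $\omega$.

\begin{stat}{2.4}
The field $K(3,51)=\Q(\sqrt{-3},\sqrt{17})$ is norm-Euclidean.
\end{stat}

\begin{proof}
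Take $f=2x^2+xy-2y^2$, so that $\delta=17$ and $f(1,\pm1)=\pm1$. Let $T$ be
the equilateral triangle with centre $h$ and one side on the line
$\Im z=0.46$. Its side length is $\lambda=2-0.92\sqrt3<0.407$. We shall show
that $x$ and $y$ are both congruent, up to sign, to points of $T$. Then one of
$\|y\pm x\|$ is at most $\lambda$. As $17\lambda^2<2.84$, this contradicts
(1.5) for one of the pairs $(1,\pm1)$.

Let $\ell$ be $x$ or $y$, and take $\eta\in\Delta$ with $\eta\equiv\pm\ell$.
The pairs $(0,1)$ and $(1,0)$ give $c=2$ and $V=\frac{17}8\eta^2$. Condition
(C--2) is unchanged when $\eta$ is multiplied by a sixth root of unity, and
$T$ is invariant under the rotations of $\Delta$. So we may assume that $\eta$
lies in the kite with vertices $0$, $(1+\omega)/2$, $h$, $\omega/2$. The part
of this kite with $\Im\eta\ge0.46$ is the triangle with vertices $h$ and
$\pm\lambda/2+0.46i$, which lies in $T$. It remains to show that (C--2) holds
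when $\Im\eta<0.46$.

In that case $|\eta|^2\le0.46^2+\lambda^2/4$, so $v<0.54$. By (1.5) we may
assume $v\ge\frac12$. Put $u=-\Re V=\frac{17}4(\Im\eta)^2-v$. Then $u<0.9-v$,
and $u\ge v/2$ because $60^\circ\le\arg\eta\le120^\circ$. Since
$\Re V^3=3v^2u-4u^3$, condition (C--2) says that
\[
2-9v^2+6v^4-4u^3+3v^2u>0 .
\]
The left side decreases in $u$ for $u\ge v/2$, so it suffices to treat
$u=0.9-v$. With this substitution its derivative on $[0.5,0.54]$ is
\[
-18v+24v^3+12u^2+6uv-3v^2<-9+3.8+2+1.3<0,
\]
and its value at $v=0.54$ is $0.014\ldots>0$.
\end{proof}

\begin{stat}{2.5}
The field $K(3,19)=\Q(\sqrt{-3},\sqrt{-19})$ is norm-Euclidean.
\end{stat}

\begin{proof}
Take $f=2x^2+\sqrt{-3}\,xy+2y^2$, so that $\delta=-19$ and
$f(1,-\sqrt{-3})=-1$. We have $f(1,0)=f(0,1)=2$, and
$f(1,\pm\omega^j)=\omega^j(-2\pm\sqrt{-3})$ has modulus $\sqrt7$ for $j=1,2$.
By (1.5),
\begin{equation}\label{far}
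\|x\|,\ \|y\|>0.45,\qquad \|y\pm\omega^jx\|^2>0.16\quad(j=1,2).
\end{equation}

\emph{Step 1: three discs.} The midpoints of the sides of $\Delta$ are
$h+\omega^j\mu$ with $\mu=h/2$. Put
\[
D_j=\{e\in\C:\ |e|^2+|e-\omega^j\mu|^2\le0.09\}\qquad(j=0,1,2).
\]
Then $D_j=\omega^jD_0$, and $D_j$ is a disc whose squared diameter is
$2(0.09-\frac1{24})<0.1$. We claim that if $z\in\Delta$ and $\|z\|>0.45$, then
$z-h$ lies in some $D_j$.

By the symmetries of $\Delta$ we may assume that $z$ is in the triangle with
vertices $0,m,h$, where $m=\omega/2$. As $|z|>0.45$, it is in the convex hull
of $m$, $h$, $0.9m$ and $0.45i$. At these four points the convex function
$|z-h|^2+|z-m|^2$ has the values $\frac1{12}$, $\frac1{12}$,
$\frac1{12}+0.005$ and $0.079\ldots$, all below $0.09$. This proves the claim.

\emph{Step 2: $x$ and $y$ lie near the same midpoint.} By Step 1 we can write
$\pm x\equiv h+e$ and $\pm y\equiv h+e'$ with $e\in D_j$ and $e'\in D_{j'}$.
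As $\omega h\equiv h$, \eqref{far} gives
\[
|e'-\omega e|^2>0.16,\qquad |e'-\omega^2e|^2>0.16 .
\]
If $j\ne j'$, then $\omega e$ or $\omega^2e$ would lie in $D_{j'}$, whose
diameter is too small for this. So $j=j'$. Adding the two inequalities, we get
\[
0.32<2|e|^2+2|e'|^2+2\Re(\bar e e')\le3\bigl(|e|^2+|e'|^2\bigr).
\]
Hence $|e-\omega^j\mu|^2+|e'-\omega^j\mu|^2<0.18-0.32/3<0.075$.

Each midpoint is congruent to $\zeta/2\equiv-\zeta/2$ for a cube root of unity
$\zeta$. Replacing $(x,y)$ by the exceptional point $(x/\zeta,y/\zeta)$, we
obtain
\[
x\equiv\tfrac12+u,\qquad y\equiv\tfrac12+w,\qquad S:=|u|^2+|w|^2<0.075 .
\]

\emph{Step 3: an average.} Since $\sqrt{-3}/2\equiv\frac12$, the four points
\[
(u,w)\pm\tfrac12\bigl(1,-\sqrt{-3}\bigr),\qquad
(u,w)\pm\tfrac12\bigl(-\sqrt{-3},1\bigr)
\]
are congruent to $(x,y)$. At these points $f$ takes the values
$f(u,w)-\frac14\pm L$ and $f(u,w)-\frac14\pm L'$, where
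\[
L=\tfrac12\bigl(7u-3\sqrt{-3}\,w\bigr),\qquad
L'=\tfrac12\bigl(7w-3\sqrt{-3}\,u\bigr).
\]
The mixed terms in $|L|^2+|L'|^2$ cancel, so this sum is $19S$. Also
$|f(u,w)|\le3S$. The mean of $|f|^2$ over the four points is therefore at most
\[
\bigl(\tfrac14+3S\bigr)^2+\tfrac{19}2S<0.94,
\]
and $(x,y)$ is not exceptional.
\end{proof}

\section*{\S\ 3 The Remaining Fields}

Now let $K$ be any norm-Euclidean imaginary bicyclic biquadratic field. It has
class number $1$, and every residue class modulo a nonzero ideal
$\mathfrak a$ contains a $\gamma$ with $N\gamma<N\mathfrak a$. The number
$N\gamma$ is the norm of an integer of each of the two imaginary quadratic
subfields. If $\mathfrak a$ is stable under $\operatorname{Gal}(K/k)$, then
$\gamma\equiv\alpha\bmod\mathfrak a$ implies
$N_{K/k}\gamma\equiv N_{K/k}\alpha\bmod\mathfrak a\cap\cO$.

\begin{stat}{3.1}
Let $k$ be an imaginary quadratic subfield of $K$, of discriminant $-d$.
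\begin{enumerate}
\item[(a)] If an odd prime $p$ ramifies in $K$, then $\sqrt{p^*}\in K$, where
$p^*=\pm p\equiv1\bmod4$. At most two primes ramify in $K$.
\item[(b)] If $2$ splits in $k$, then $d=7$ or $d=15$.
\item[(c)] If $K=k(\sqrt D)$ with $D\in\Z$, $D\equiv1\bmod4$, then $d<64$.
\item[(d)] If $K=k(\sqrt{-3})$ and $3\nmid d$, then $d<36$. If
$K=k(\sqrt{-7})$ and $7\nmid d$, then $d<22$.
\end{enumerate}
\end{stat}

\begin{proof}
(a) The inertia group of $p$ in $K(\sqrt{p^*})$ is cyclic, hence of order $2$.
So $K(\sqrt{p^*})/K$ is unramified everywhere, and therefore trivial. If two
odd primes $p_1,p_2$ ramify, then $K=\Q(\sqrt{p_1^*},\sqrt{p_2^*})$, and no
third prime ramifies.

(b) Let $\fp$ be a prime of $k$ above $2$. Then $\fp^2=N_{K/k}(\fp\cO_K)$ is
principal and different from $(2)$. Its generator is irrational of norm $4$.
Thus $d\le16$, and $d\equiv7\bmod8$.

(c) Write $\cO=\Z[\tau]$ and $\theta=(1+\sqrt D)/2$. Then
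$N_{K/k}(\tau+\theta)-N_{K/k}\tau\in\tau+\Z$. So for $\alpha=\tau$ or
$\alpha=\tau+\theta$ we have $N_{K/k}\alpha\notin\Z+2\cO$. Choose
$\gamma\equiv\alpha\bmod2$ with $N\gamma<16$. Then $N_{K/k}\gamma$ is
irrational, whence $d/4\le N\gamma<16$.

(d) Let $p=3$ or $7$. Choose $\gamma\equiv1+\sqrt{-d}\bmod\sqrt{-p}$ with
$N\gamma<p^2$. Since $p$ is unramified in $k$, we have
$N_{K/k}\gamma\equiv(1+\sqrt{-d})^2\bmod p\cO$. Hence
$N_{K/k}\gamma=(r+s\sqrt{-d})/2$ with integers $r,s$ and $s\equiv4\bmod p$.
Now $s^2d<4p^2$, where $|s|\ge1$ for $p=3$ and $|s|\ge3$ for $p=7$.
\end{proof}

\begin{stat}{3.2}
$K$ is one of the thirteen fields of {\upshape(0.1)}, or one of
\[
K(4,52),\quad K(7,11),\quad K(7,19),\quad K(7,8),\quad K(8,11).
\]
\end{stat}

\begin{proof}
\emph{I. Suppose $\sqrt{-3}\in K$.} Write $K=K(3,d)$. By (a), $d$ has exactly
one prime factor other than $3$. If $3\nmid d$, then (d) leaves
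$d=4,7,8,11,19,23,31$. If $3\mid d$, then (c) leaves $d=15,24,39,51$. Part (b)
removes $23$, $31$ and $39$.

From now on $\sqrt{-3}\notin K$. Let $F$ be the real quadratic subfield, and
let $\fP$ be a prime of $K$ above $2$.

\emph{II. Suppose $N\fP=2$.} Both imaginary subfields then contain an integer
of norm $2$, so $K$ is $K(4,7)$, $K(4,8)$ or $K(7,8)$.

\emph{III. Suppose $N\fP=4$ and $2$ is not inert in $F$.} For a unit $\eps$ we
have $\eps^2=(\eps/\bar\eps)(\eps\bar\eps)$. The first factor is a root of
unity by Kronecker's theorem, and its order is a power of $2$. The second is a
unit of $F$, whose residue field at $\fP$ has two elements. Both factors are
thus $\equiv1\bmod\fP$, and so is $\eps$. A residue class modulo $\fP$ other
than $0$ and $1$ must then contain an element of norm $3$, as there is none of
norm $2$. The imaginary quadratic fields with an integer of norm $3$ have
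$d=3,8,11$. Hence $K=K(8,11)$.

\emph{IV. Suppose $2$ is inert in $F$.} Then (c) applies to both imaginary
subfields. If $2$ ramifies in $K$, then $F=\Q(\sqrt p)$ for a prime
$p\equiv5\bmod8$ by (a), and $K$ is $K(4,4p)$ or $K(8,8p)$. The bound $64$
leaves $K(4,20)$, $K(4,52)$ and $K(8,40)$.

If $2$ is unramified, it splits in one imaginary subfield and is inert in the
other. By (a) and (b) the first is $\Q(\sqrt{-7})$, so $K=K(7,d)$ with
$d\equiv3\bmod8$. Now (c) gives $d=35$ if $7\mid d$, and (d) gives $d=11$ or
$19$ otherwise.
\end{proof}

\begin{stat}{3.3}
None of $K(4,52)$, $K(7,11)$, $K(7,19)$, $K(7,8)$ is norm-Euclidean.
\end{stat}

\begin{proof}
For the first three fields choose $k$ and $p$ as in the table below. A prime
$\fp$ of $k$ above $p$ has norm $p$ and becomes a square $\fP^2$ in $K$. Take
$\gamma\equiv2\bmod\fP$ with $N\gamma<p$. Then $b=N_{K/k}\gamma$ satisfies
$b\equiv4\bmod\fp$. Since $N\gamma$ is a norm from both imaginary subfields,
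only the following possibilities exist:
\[
\begin{array}{ccccll}
\toprule
K & k & p & N\gamma & \pm b & \pm b\bmod\fp\\
\midrule
K(4,52) & \Q(i) & 13 & 1,4,9 & 1,\,2,\,3,\,i,\,2i,\,3i & 1,2,3,5\\
K(7,11) & \Q(\sqrt{-7}) & 11 & 1,4,9 & 1,\,2,\,3,\,(3\pm\sqrt{-7})/2 & 1,2,3,5\\
K(7,19) & \Q(\sqrt{-19}) & 7 & 1,4 & 1,\,2 & 1,2\\
\bottomrule
\end{array}
\]
Here we used $i\equiv\pm5$ in the first row and $\sqrt{-7}\equiv\pm2$ in the
second. The class $4$ never occurs.

For $K(7,8)$ let $k=\Q(\sqrt{-7})$ and $\tau=(1+\sqrt{-7})/2$. Then
$\cO_K=\cO[\sqrt{-2}]$, $\tau\cO_K=\fP^2$ and $\bar\tau\cO_K=\fQ^2$. Take
$\gamma=x+y\sqrt{-2}\equiv1+\sqrt{-2}\bmod\fP^2\fQ$ with $N\gamma<8$. This
norm is odd. As $3$ and $5$ are not norms from $k$, and $7$ is not a norm from
$\Q(\sqrt{-2})$, it equals $1$. Thus $x^2+2y^2=\pm1$. But
$x\equiv y\equiv1\bmod\tau$, so $x^2+2y^2=3$ in $\cO/\tau^3\cong\Z/8\Z$, a
contradiction.
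\end{proof}

\begin{stat}{3.4}
The field $K(8,11)$ is not norm-Euclidean.
\end{stat}

\begin{proof}
Put $\sigma=\sqrt{-2}=i\sqrt2$, $\sqrt{-11}=i\sqrt{11}$ and $\cO=\Z[\sigma]$.
The integers of $K$ are the numbers $(X+n\sqrt{-11})/2$ with $X,n\in\cO$ and
$X\equiv n\bmod2$. The element $\eps=7\sigma+3\sqrt{-11}$ has relative norm
$1$, and $1<|\eps|<20$. Set
\[
P_0=13-13\sigma,\qquad P_1=17-8\sigma,\qquad \xi_j=P_j\sqrt{-11}/66 .
\]
Then
\[
\eps\xi_0-\xi_1=\frac{-P_0+(5+3\sigma)\sqrt{-11}}2,\qquad
\eps\xi_1-\xi_0=\frac{-P_1+(3+4\sigma)\sqrt{-11}}2
\]
are integers. So $\eps$ interchanges the cosets $\xi_0+\cO_K$ and
$\xi_1+\cO_K$.

Suppose one of these cosets contains an $\alpha$ with $N\alpha<1$. Write
$\alpha=(X+t)/2$, where
\[
t=P\sqrt{-11}/33,\qquad P=P_j+33n,\qquad X\equiv n\bmod2 .
\]
The conjugate of $\alpha$ over $k$ is $\alpha'=(X-t)/2$, so $|X^2-t^2|<4$.
Multiplying $\alpha$ by a power of $\eps$, we arrange that
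$\frac1{20}<|\alpha/\alpha'|<20$. Then
$|t|\le|\alpha|+|\alpha'|<\sqrt{20}+1/\sqrt{20}$, and so
$|P|^2=99|t|^2<2183$. This leaves eight values of $P$.

After changing the sign of $X$ if necessary, we have $|X-t|<2$. The table
lists every $X\equiv n\bmod2$ with this property, each followed by
$|X^2-t^2|$ rounded down.
\[
\begin{array}{rcrl}
\toprule
P & n\bmod2 & t\approx & X\ \ (|X^2-t^2|)\\
\midrule
13-13\sigma & 0 & 1.848+1.307i & 2\ (5.3),\ \ 2+2\sigma\ (8.6)\\
-20-13\sigma & 1 & 1.848-2.010i & 1-2\sigma\ (6.6),\ \ 3-2\sigma\ (9.6)\\
13+20\sigma & \sigma & -2.843+1.307i & -2+\sigma\ (4.7),\ \ -4+\sigma\ (8.5)\\
-20+20\sigma & 1+\sigma & -2.843-2.010i & -3-\sigma\ (4.1),\ \ -1-\sigma\ (9.9)\\
17-8\sigma & 0 & 1.137+1.709i & 2\ (6.8),\ \ 2\sigma\ (7.4),\ \ 2+2\sigma\ (7.7)\\
-16-8\sigma & 1 & 1.137-1.608i & 1\ (4.3),\ \ 1-2\sigma\ (6.0)\\
17+25\sigma & \sigma & -3.553+1.709i & -4+\sigma\ (4.3),\ \ -2+\sigma\ (10.0)\\
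-16+25\sigma & 1+\sigma & -3.553-1.608i & -3-\sigma\ (4.2),\ \ -5-\sigma\ (13.2)\\
\bottomrule
\end{array}
\]
All the values exceed $4$, so no such $\alpha$ exists.
\end{proof}

By (2.1)--(2.5) the thirteen fields are norm-Euclidean, and by (3.2)--(3.4)
no others are. This proves (0.1).

\section*{{\sc Remarks on} \S\ 3}

The study of relative norms modulo $2$, with the bound in (3.1c), comes from
Sauvageot \cite{Sau} and Lemmermeyer \cite{Lem89,Lem11}. Part (3.1d) and the
table in (3.3) use Lemmermeyer's device of primes that ramify over an
intermediate field, and the modulus $\fP^2\fQ$ for $K(7,8)$ is also his. Here
(3.1) and the unit argument in case III take the place of the class number
determinations in those works, and five fields instead of eight have to be
excluded individually.

The proof of (3.4) contains no new idea. The point $\xi_0$ and the unit $\eps$
are those of \cite{Lem11}, and the reduction by powers of $\eps$ is that of
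Barnes and Swinnerton-Dyer \cite{BS}. I have only arranged the finite
verification, which \cite{Lem11} does not print, so that it can be read.

\medskip
\noindent
\begin{tabular}{p{1.4cm}p{9.8cm}}
\toprule
\textbf{Year} & \textbf{Earlier work on (0.1)}\\
\midrule
1850 & According to \cite{Lem89}, Eisenstein already has the Euclidean
 algorithm in $K(4,8)$ and $K(3,4)$.\\
1972 & Lakein \cite{Lak} adds seven further fields of the list.\\
1972/73 & Sauvageot \cite{Sau} begins to exclude fields by congruences.\\
1989 & Lemmermeyer \cite{Lem89} completes the classification with the help of
 a computer; see also \cite{Lem11}.\\
2014 & Lezowski \cite{Lez} gives an algorithm for Euclidean minima of number
 fields of any signature.\\
\bottomrule
\end{tabular}

\begin{thebibliography}{Lem89}

\bibitem[BS]{BS} E.\,S. Barnes, H.\,P.\,F. Swinnerton-Dyer,
\emph{The inhomogeneous minima of binary quadratic forms (I)},
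Acta Math. \textbf{87} (1952), 259--323.

\bibitem[Lak]{Lak} R.\,B. Lakein,
\emph{Euclid's algorithm in complex quartic fields},
Acta Arith. \textbf{20} (1972), 393--400.

\bibitem[Lem89]{Lem89} F. Lemmermeyer,
\emph{Euclidean Rings}, diploma thesis, Heidelberg 1989;
arXiv:2608.23216 (2026).

\bibitem[Lem11]{Lem11} F. Lemmermeyer,
\emph{Euclid's algorithm in quartic CM-fields}, arXiv:1108.6215 (2011).

\bibitem[Lez]{Lez} P. Lezowski,
\emph{Computation of the Euclidean minimum of algebraic number fields},
Math. Comp. \textbf{83} (2014), 1397--1426.

\bibitem[Per]{Per} O. Perron,
\emph{Ein Analogon zu einem Satz von Minkowski},
Sitzungsber. Math.-Naturwiss. Kl. Bayer. Akad. Wiss., Jahrgang 1945/46,
M\"unchen 1947.

\bibitem[Sau]{Sau} J. Sauvageot,
\emph{Algorithmes d'Euclide dans certains corps biquadratiques},
S\'em. Delange--Pisot--Poitou (1972/73).

\end{thebibliography}

\end{document}
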